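\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}

\newcommand{\sa}{\operatorname{sa}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\half}{\tfrac12}

\title{Decomposition of Hypercubes into Star-Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The star arboricity $\sa(G)$ of a graph $G$ is the least number of star-forests that partition its edges. Truszczy\'nski showed that, for $n\ge2$, the hypercube $Q_n$ has star arboricity $n/2+1$ when $n+2$ is a power of two, and at least $\lfloor n/2\rfloor+2$ otherwise. We show that this lower bound is attained in every dimension, which proves a conjecture of Karisani, Mahmoodian and Sobhani. We also disprove a conjecture of Gregor, Lu\v{z}ar and Sot\'ak on the directed version of the problem, incidence coloring, for general Cartesian products.
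\end{abstract}

\section{Introduction}
Many well-studied graph parameters count the subgraphs of a simple kind that are needed to partition the edges of a graph. A {\em star-forest} is a vertex-disjoint union of stars, and the {\em star arboricity} $\sa(G)$ is the least number of star-forests that partition $E(G)$. It was introduced by Akiyama and Kano~\cite{AK}, who showed that $\sa(K_n)=\lceil n/2\rceil+1$ for $n\ge4$. An $n$-regular graph needs more than $n/2$ star-forests. Alon, McDiarmid and Reed~\cite{AMR} proved that $n/2+O(\log n)$ always suffice, and examples of Algor and Alon~\cite{AA} show that the logarithmic term is necessary in general.

The {\em hypercube} $Q_n$ is the graph on $\{0,1\}^n$ in which two vertices are adjacent if they differ in exactly one coordinate. Its star arboricity has been studied since the 1980s, when Truszczy\'nski obtained the following.

\begin{thm}[\cite{Tru}; see \cite{KMS}, Corollary 1]\label{thm:lower}
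Let $n\ge2$. If $n+2$ is a power of two, then $\sa(Q_n)=n/2+1$. Otherwise $\sa(Q_n)\ge\lfloor n/2\rfloor+2$.
\end{thm}

He also proved that $\sa(Q_n)\le\lceil n/2\rceil+\log_2n$. Karisani, Mahmoodian and Sobhani~\cite{KMS} lowered this to $\lceil n/2\rceil+\lfloor\log_2n\rfloor-1$ for $n\ge5$. They found the exact value when $n=2^a+2^b-4$ and when $2^a-4\le n\le2^a+2$, which left $Q_{11}$ as the first open case, and they conjectured that the lower bound is always the truth.

\begin{conj}[\cite{KMS}, Conjecture 1]\label{conj:KMS}
If $n\ge2$ and $n+2$ is not a power of two, then $\sa(Q_n)=\lfloor n/2\rfloor+2$.
\end{conj}

Our main result confirms Conjecture~\ref{conj:KMS}.

\begin{thm}\label{thm:main}
For every $n\ge2$,
\[
\sa(Q_n)=\begin{cases} n/2+1&\text{if $n+2$ is a power of two,}\\ \lfloor n/2\rfloor+2&\text{otherwise.}\end{cases}
\]
\end{thm}

Since $Q_{2k-4}$ is a subgraph of $Q_{2k-3}$, Theorem~\ref{thm:lower} reduces this to decomposing $Q_{2k-3}$ into $k$ star-forests for every $k\ge2$.

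The problem has a directed version. Replace every edge of $G$ by two opposite arcs. The {\em incidence chromatic number} $\chi_i(G)$ is the least number of colors in a coloring of these arcs such that, at every vertex, the entering arcs have distinct colors and none of these colors is used on a leaving arc. Thus each color class is a star-forest directed away from its centers. Brualdi and Massey~\cite{BM} conjectured that $\chi_i(G)\le\Delta(G)+2$. Guiduli~\cite{Gui} showed that this fails in general, but it holds for hypercubes~\cite{GLS,SSW}. Gregor, Lu\v{z}ar and Sot\'ak proposed that the hypercube case is an instance of a general rule for the Cartesian product $\cp$.

\begin{conj}[\cite{GLS}, Conjecture 3]\label{conj:GLS}
If $\chi_i(G)=\Delta(G)+1$ and $\chi_i(H)\le\Delta(H)+2$, then $\chi_i(G\cp H)\le\Delta(G\cp H)+2$.
\end{conj}

We show that Conjecture~\ref{conj:GLS} is false already for $G=K_2$.

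\begin{thm}\label{thm:product}
There is a graph $H$ with $\chi_i(H)=\Delta(H)+2$ and $\chi_i(H\cp K_2)=\Delta(H\cp K_2)+3$.
\end{thm}

Section~\ref{sec:cube} proves Theorem~\ref{thm:main}. Subsections~\ref{subsec:extra}--\ref{subsec:directions} choose the centers of the stars, Subsections~\ref{subsec:ordinary} and~\ref{subsec:special} give two rules for distributing the edges, and Subsection~\ref{subsec:conclusion} verifies the construction. Section~\ref{sec:product}, which can be read independently, proves Theorem~\ref{thm:product}.

\section{Decomposition of $Q_{2k-3}$ into $k$ star-forests}\label{sec:cube}
We think of the star-forests as colors. We first decide in which colors each vertex is a center, and then distribute the edges fractionally.

\begin{defi}
Let $G$ be a graph and $K$ a set of colors, and give each vertex $v$ a set $R(v)\subseteq K$ of \textbf{roots}. In a \textbf{fractional decomposition}, every vertex sends nonnegative amounts of its roots to its neighbors, so that
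\begin{itemize}
\item[(F1)] the total amount sent along each edge, in both directions together, is $1$;
\item[(F2)] every vertex receives a total amount of at most $1$ of each color, and receives nothing of its own roots.
\end{itemize}
\end{defi}

The sets $\{v:c\in R(v)\}$, $c\in K$, form the {\em root-hypergraph} in the terminology of Nie, Ren and Wu~\cite{NRW} (see also~\cite{PSS}). The method of fixing the centers first and finishing with Hall's theorem appears in~\cite{AA,AMR}.

\begin{prop}\label{prop:hall}
If $G$ has a fractional decomposition with color set $K$, then $\sa(G)\le|K|$.
\end{prop}

\begin{proof}
Call a pair $(v,c)$ with $c\in K\setminus R(v)$ a {\em slot}, and join an edge $uv$ of $G$ to the slot $(v,c)$ whenever $c\in R(u)$. By (F1) and (F2), any $\ell$ edges deliver a total amount of $\ell$ to slots joined to them, and each slot takes at most $1$. So they are joined to at least $\ell$ slots. By Hall's theorem the edges can be matched to distinct slots. Give each edge the color of its slot. An edge of color $c$ has one end with root $c$ and one end without it, and the latter lies on no other edge of color $c$. Hence each color class is a star-forest.
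\end{proof}

\subsection{The extra colors}\label{subsec:extra}
All vector spaces in this section are over $\F_2$, and $1$ counts as a power of two.

\begin{lem}\label{lem:parameters}
Every integer $k\ge2$ can be written as $k=(2p-1)q+r$, where $p$ and $q$ are powers of two, $r\ge1$ and $2r-2\le q-1$.
\end{lem}

\begin{proof}
Let $L$ be the least power of two with $L\ge k$, and let $q$ be the least power of two with $q>L-k$. As $L-k<L/2$, we have $q\le L/2$. Put $p=L/(2q)$ and $r=q-(L-k)\ge1$. If $q=1$, then $r=1$. Otherwise $L-k\ge q/2$, so $r\le q/2$.
\end{proof}

Fix such $p,q,r$. We will use $(2p-1)q$ {\em main colors} and a set $C$ of $r$ {\em extra colors}. The next lemma deals with the fact that $r$ need not be a power of two. Its proof is the device of reusing missing colors from~\cite[Theorem 4]{GLS}, with the two parts chosen to have comparable sizes.

\begin{lem}\label{lem:extra}
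If $r\ge2$, then there are a finite vector space $W$, maps $\varphi_0,\varphi_1:W\to C$ and sets $S_0,S_1\subseteq W$, both containing $0$, such that
\begin{itemize}
\item[(1)] for every $w\in W$, each extra color equals $\varphi_i(w+s)$ for exactly one pair $(i,s)$ with $i\in\F_2$ and $s\in S_i$;
\item[(2)] $|S_0|+|S_1|=r$, $|S_0|\le2|S_1|$ and $|S_1|\le2|S_0|$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M\ge2$ be the power of two with $M\le r<2M$. Put $N=M/2$ if $r\le3M/2$, and $N=M$ otherwise. Then both $N$ and $r-N$ lie in $[M/2,M]$. Take vector spaces $W_0,W_1$ of sizes $N,M$, identify $W_1$ with a subset of $C$, and choose $S\subseteq W_1$ with $0\in S$ and $|S|=r-N$. Let
\[
W=W_0\times W_1,\qquad S_0=W_0\times\{0\},\qquad S_1=\{0\}\times S.
\]
Then (2) holds. Define $\varphi_1(x,y)=y$, and for each $y\in W_1$ let $\varphi_0(\cdot,y)$ be any bijection from $W_0$ to $C\setminus(y+S)$. For $w=(x,y)$, the map $\varphi_1$ takes $w+S_1$ bijectively to $y+S$, and $\varphi_0$ takes $w+S_0$ bijectively to the rest of $C$. This proves (1).
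\end{proof}

For $r\ge2$ we fix these objects. For $r=1$ we put $W=\{0\}$ and let $\varphi_0(0)=\varphi_1(0)$ be the only extra color.

\subsection{Roots}\label{subsec:roots}
Let $B$ and $Z$ be vector spaces of sizes $p$ and $q$, and let $U=\F_2^2=\{00,01,10,11\}$. The main colors are the $q+2(p-1)q$ symbols
\[
[*,z]\quad\text{and}\quad[b,i,z]\qquad(z\in Z,\ b\in B\setminus\{0\},\ i\in\F_2).
\]
Thus there are $2p-1$ basic colors, each taken in $q$ copies, as in the blowup of~\cite{NRW}. Together with $C$ we have $k$ colors.

In the next subsection we choose vectors $a_1,\dots,a_n\in B\times U\times Z\times W$, not necessarily distinct, one for each direction of $Q_n$. The {\em position} of a vertex $x\in\{0,1\}^n$ is $\sum_jx_ja_j$, so a step in direction $j$ adds $a_j$ to the position. The position $(b,u,z,w)$ of a vertex, where $u=u_1u_2$, determines its type and its roots:
\begin{center}
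\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
position & type & roots\\ \hline
$b\ne0$ & ordinary & $[b,u_1,z]$\\
$b=0,\ u=0i$ & $X_i$ & $[*,z]$ and $\varphi_i(w)$\\
$b=0,\ u=1i$ & $Y_i$ & $[*,z]$ and all $[b',i,z]$ with $b'\ne0$
\end{tabular}
\end{center}
Here $i\in\F_2$. Vertices of the four types $X_0,X_1,Y_0,Y_1$ are called {\em special}. We call $[*,z]$ the {\em $*$-root} of a special vertex, and $\varphi_i(w)$ the {\em extra root} of a vertex of type $X_i$.

\subsection{Directions}\label{subsec:directions}
Suppose first that $r\ge2$. A {\em task} is a triple $(i,s,d)$ with $i\in\F_2$, $s\in S_i$ and $d\in U$. Informally, it asks the vertices of type $X_i$ to send their extra root along a direction that adds $d$ to $u$ and $s$ to $w$. Consider the following sets of tasks:
\begin{align*}
T_0&=\{(i,s,00):s\ne0\},\\
T_1&=\{(i,s,01)\},\\
T_2&=\{(i,s,d):d\in\{10,11\},\ (s,d)\ne(0,10)\}.
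\end{align*}
Their sizes are $r-2$, $r$ and $2r-2$. There are $|S_i|-1$ tasks in $T_0$ with first entry $i$, and $2|S_{i+1}|-1$ tasks in $T_2$ with first entry $i+1$. By Lemma~\ref{lem:extra}(2) the first number is at most the second. Hence there is a bijection
\[
\mu:T_2\to T_0\cup T_1
\]
such that $\tau$ and $\mu(\tau)$ have different first entries whenever $\mu(\tau)\in T_0$. If $r=1$, we let $T_0,T_1,T_2$ be empty, so that again $|T_2|=2r-2$.

The directions are grouped into $q$ {\em bundles}, one for each $t\in Z$. Since $2r-2\le q-1$, we can assign the tasks of $T_2$ to distinct nonzero elements of $Z$. There are four kinds of bundles.
\begin{itemize}
\item The {\em zero bundle} has $t=0$.
\item A {\em plain bundle} has $t\ne0$ and no assigned task.
\item A bundle of {\em kind I} is assigned $\tau=(i,s,d)$ with $\mu(\tau)=(i+1,s',00)\in T_0$.
\item A bundle of {\em kind II} is assigned $\tau=(i,s,d)$ with $\mu(\tau)=(i',s',01)\in T_1$.
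\end{itemize}
We keep this notation whenever we discuss a bundle of kind I or II. Bundle $t$ consists of the $4(p-1)$ {\em outer directions}
\[
(b,u,t,s_t)\qquad(b\in B\setminus\{0\},\ u\in U)
\]
and of one, two or three {\em inner directions}. Table~\ref{tab:directions} gives $s_t$ and the inner directions. It also records, for $j\in\F_2$, the number $m_j$ of inner directions whose $U$-component has first bit $j$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l|c}
bundle & $s_t$ & inner directions & $(m_0,m_1)$\\ \hline
zero & $0$ & $(0,10,0,0)$ & $(0,1)$\\
plain & $0$ & $(0,00,t,0),\ (0,10,t,0)$ & $(1,1)$\\
kind I & $s$ & $(0,d,t,s),\ (0,00,t,s'),\ (0,00,t,s')$ & $(2,1)$\\
kind II & $s$ & $(0,d,t,s),\ (0,01,t,s'),\ (0,d+01,t,0)$ & $(1,2)$
\end{tabular}
\caption{The directions in bundle $t$. In kind I, two directions carry the same vector.}
\label{tab:directions}
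\end{table}

The total number of directions is
\[
n=4(p-1)q+1+2(q-1)+(2r-2)=2k-3.
\]

\subsection{Ordinary Rule}\label{subsec:ordinary}
This rule covers the edges with at least one ordinary end. Let $v$ be an ordinary vertex at position $(b,u,z,w)$. It sends $\half$ of its only root to each of its neighbors, with one exception: it sends nothing to its neighbor of type $Y_{u_1}$ in the zero bundle.

In bundle $t$, the special neighbors of $v$ are reached by the four outer directions with first component $b$. There is exactly one of each type. All four have $Z$-coordinate $z'=z+t$ and $W$-coordinate $w+s_t$. They send to $v$ the amounts in Table~\ref{tab:ordinary}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l|l}
bundle & from $Y_{u_1}$ & from $Y_{u_1+1}$ & from $X_i$ & from $X_{i+1}$\\ \hline
zero & $1\cdot[*,z]$ & $\half[b,u_1+1,z]$ & $\half\varphi_0(w)$ & $\half\varphi_1(w)$\\
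plain & $\half[b,u_1,z']$ & $\half[b,u_1+1,z']$ & $\half[*,z']$ & $\half[*,z']$\\
kind I & $\half[*,z']$ & $\half[b,u_1+1,z']$ & $\half\varphi_i(w+s)$ & $\half[*,z']$\\
kind II & $\half[b,u_1,z']$ & $\half[*,z']$ & $\half\varphi_i(w+s)$ & $\half[*,z']$
\end{tabular}
\caption{What $v$ receives from its special neighbors. In the first two rows, read $i=0$.}
\label{tab:ordinary}
\end{table}

Every color in the table is a root of its sender, and every edge covered by this rule carries a total amount of $1$.

\subsection{Special Rule}\label{subsec:special}
This rule covers the edges with two special ends. They are exactly the edges in inner directions at special vertices.

\medskip\noindent{\bf Zero bundle.} Each such edge joins types $X_i$ and $Y_i$ for some $i$. The end of type $X_i$ sends $1$ of its extra root.

\medskip\noindent{\bf Plain bundle.} Both ends of each edge send $\half$ of their $*$-root.

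\medskip\noindent{\bf Kind I.} As $d\in\{10,11\}$, an edge in direction $(0,d,t,s)$ has exactly one end of type $X_0$ or $X_1$. If that end has type $X_i$, it sends $1$ of its extra root. If it has type $X_{i+1}$, then the other end sends $1$ of its $*$-root. An edge in either of the two directions $(0,00,t,s')$ joins two vertices of the same type. If this type is $X_{i+1}$, both ends send $\half$ of their extra root. Otherwise both ends send $\half$ of their $*$-root.

\medskip\noindent{\bf Kind II.} The inner directions have $U$-components $01,10,11$ in some order. So in this bundle a special vertex has exactly one neighbor of each of the other three special types, and the three directions correspond to the three perfect matchings of the complete graph $K_4$ on $\{X_0,X_1,Y_0,Y_1\}$. Every vertex of type $X_i$ sends $1$ of its extra root in direction $(0,d,t,s)$, and every vertex of type $X_{i'}$ sends $1$ of its extra root in direction $(0,01,t,s')$. This accounts for two edges of $K_4$. They lie in different perfect matchings, so they share one end, and the other four edges form a triangle with a pendant edge. Orient these four so that each type has in-degree one. On the corresponding edges of $Q_n$, the tail sends $1$ of its $*$-root to the head.

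\medskip
Again every edge carries a total amount of $1$, so (F1) holds. We record what this rule delivers.

\begin{lem}\label{lem:special}
Under the Special Rule, a special vertex $v$ at position $(0,u,z,w)$ receives the following, and nothing else:
\begin{itemize}
\item[(1)] an amount $1$ of $[*,z+t]$ for each $t\ne0$;
\item[(2)] if $r\ge2$, an amount $1$ of $\varphi_i(w+s)$ for each $i\in\F_2$ and $s\in S_i$, unless $s=0$ and $v$ has type $X_i$;
\item[(3)] if $r=1$ and $v$ has type $Y_0$ or $Y_1$, an amount $1$ of the extra color.
\end{itemize}
\end{lem}

\begin{proof}
The special neighbors of $v$ in bundle $t$ have $*$-root $[*,z+t]$. The rule sends no $*$-root in the zero bundle. In a plain bundle $v$ receives two halves. In kind I it receives one unit if it has type $X_{i+1}$, and two halves otherwise. In kind II it receives one unit, by the choice of the orientation. This proves (1).

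Let $r\ge2$. Say that a bundle {\em performs} the task $(i,s,d)$ if, in that bundle, every special vertex at a position $(0,0i+d,z,w)$ receives from its neighbors of type $X_i$ a total amount $1$ of $\varphi_i(w+s)$. The zero bundle performs $(0,0,10)$ and $(1,0,10)$. A bundle assigned $\tau$ performs $\tau$ and $\mu(\tau)$; in kind I the latter is done in two halves. The rule sends no other extra colors. Therefore each task is performed exactly once, except that $(0,0,00)$ and $(1,0,00)$ are not performed. For given $i$ and $s$, the only task that concerns $v$ is $(i,s,u+0i)$. This proves (2). If $r=1$, then extra roots are sent only in the zero bundle, which gives (3).
\end{proof}

\subsection{Conclusion}\label{subsec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:hall}, it remains to check (F2) at a vertex $v$ with position $(b,u,z,w)$. All main roots of a vertex have its $Z$-coordinate as their last entry. So main colors with last entry $z+t$ reach $v$ only through bundle $t$.

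\medskip\noindent{\bf Case 1: $v$ is ordinary.}
\begin{itemize}
\item A color $[b',j,z+t]$ with $b'\ne b$ is sent to $v$ only by the two outer neighbors whose $B$-coordinate is $b'$ and whose $U$-coordinate has first bit $j$. The total is $1$.
\item Of the color $[b,u_1+j,z+t]$, the inner neighbors send $m_j/2$. By Table~\ref{tab:ordinary}, a further $\half$ arrives exactly when $m_j=1$. So the total is $1$ if $m_j\in\{1,2\}$, and $0$ if $m_j=0$. The latter happens exactly when $t=0$ and $j=0$, that is, for the root of $v$.
\item Every row of Table~\ref{tab:ordinary} gives a total of $1$ of $[*,z+t]$.
\item If $r\ge2$, write an extra color uniquely as $\varphi_i(w+s)$ with $s\in S_i$, using Lemma~\ref{lem:extra}(1). Then $v$ receives $\half$ of it for each $d\in\{10,11\}$: from the zero bundle if $(s,d)=(0,10)$, and from the bundle assigned $(i,s,d)$ otherwise. If $r=1$, then $v$ receives two halves of the extra color, both from the zero bundle. In both cases the total is $1$.
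\end{itemize}

\noindent{\bf Case 2: $v$ is special.} A color $[b',j,z+t]$ is the root of exactly two ordinary neighbors of $v$, and no special vertex sends it to $v$. These two neighbors send $\half$ each, unless $t=0$ and $v$ has type $Y_j$, in which case they send nothing. The exception occurs exactly when the color is a root of $v$. All other colors reach $v$ only under the Special Rule. By Lemmas~\ref{lem:special} and~\ref{lem:extra}(1), $v$ receives $1$ of each of them that is not in $R(v)$, and nothing of those in $R(v)$.

\medskip
Thus $\sa(Q_{2k-3})\le k$ for every $k\ge2$. Together with Theorem~\ref{thm:lower}, this proves Theorem~\ref{thm:main}.
\end{proof}

A count confirms that nothing is wasted. Over the $4p$ values of $(b,u)$, the numbers of roots add up to $4(p-1)+4+2p=6p$. So a position has on average $3/2$ roots and $k-3/2=n/2$ slots, and $n/2$ is the number of edges per vertex of $Q_n$. For example, $(p,q,r)=(2,2,1)$ gives $\sa(Q_{11})=7$.

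\section{Decomposition of products into directed star-forests}\label{sec:product}
We now prove Theorem~\ref{thm:product}. Let $\gamma(G)$ be the least size of a dominating set of $G$. We use the following known connection with incidence coloring (see~\cite{Gui,SS}).

\begin{prop}\label{prop:domination}
If $\chi_i(G)\le\kappa$, then $\kappa\,\gamma(G)\le\kappa|V(G)|-2|E(G)|$.
\end{prop}

\begin{proof}
For each of the $\kappa$ colors, the vertices with no entering arc of that color form a dominating set, since they include the tails of all arcs of that color. The sizes of these sets add up to $\kappa|V(G)|-2|E(G)|$.
\end{proof}

\subsection{The construction}
Put $\eta=10^{-7}$. Let $m$ be a large multiple of $1500$ and let $V=\{1,\dots,m\}^3$. A {\em class} is a subset of $V$ obtained by fixing the first coordinate or by fixing the second coordinate. There are $2m$ classes, each of size $m^2$, and two distinct classes share at most $m$ vertices.

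For every two classes that fix the same coordinate, take a uniformly random perfect matching between them, independently. Let $H_0$ be the simple graph formed by all these matchings. For $D\subseteq V$, write $\rho_A(D)=|D\cap A|/m^2$, and let $\rho(D)$ be the maximum of $\rho_A(D)$ over all classes $A$.

\begin{lem}\label{lem:random}
For large $m$, the following hold with positive probability.
\begin{itemize}
\item[(1)] $\chi_i(H_0)\le2m$, $\Delta(H_0)=2m-2$, and $H_0$ has average degree at least $2m-2-2/m$.
\item[(2)] If $D\subseteq V$ has $|D|\le3m^2/2$, and $P$ is the complement of a union of at most $m/1500$ classes, then at least $\bigl((1-\rho(D))/500-\eta\bigr)m^3$ vertices of $P$ have no neighbor in $D$.
\end{itemize}
\end{lem}

\begin{proof}
(1) For each arc from $u$ to $v$, choose a matching that contains $uv$, and color the arc by the class of that matching which contains $u$. Arcs entering $v$ get distinct classes not containing $v$, and arcs leaving $v$ get classes containing $v$. So $\chi_i(H_0)\le2m$. Each vertex lies in $2m-2$ matchings. A pair of vertices is an edge of at most two matchings, and of two with probability at most $m^{-4}$. By Markov's inequality, with probability at least $1/2$ there are at most $m^2$ such repeated pairs. This gives both statements on degrees.

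(2) Fix $D$ and $P$, and let $A_0$ be a class with $\rho_{A_0}(D)=\rho(D)$. We have $\sum_A\rho_A(D)\le3$. Every class $A\ne A_0$ satisfies $2\rho_A(D)\le\rho_A(D)+\rho_{A_0}(D)\le3/2+1/m$, and hence $\rho_A(D)\le0.76$. Since $1-x\ge e^{-2x}$ on $[0,0.76]$, a vertex $v$ has no neighbor in $D$ with probability
\[
\prod_{A\not\ni v}(1-\rho_A(D))\ge(1-\rho(D))e^{-6}.
\]
Let $\xi$ count such vertices in $P$. As $|P|\ge(1-1/1500)m^3$ and $e^6<404$, we get $\mathbb{E}\xi\ge(1-\rho(D))m^3/500$.

Expose the matching partners of the vertices of $D$ one at a time. This takes at most $3m^3$ steps and determines $\xi$. The completions of two different outcomes of a step are in bijection by switching two edges of one matching, and a switch changes $\xi$ by at most $4$. By Azuma's inequality,
\[
\Pr(\xi<\mathbb{E}\xi-\eta m^3)\le\exp(-\eta^2m^3/96).
\]
There are only $\exp(O(m^2\log m))$ pairs $(D,P)$, so (2) holds with probability tending to $1$.
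\end{proof}

\subsection{Lower bounds}
Fix $H_0$ as in Lemma~\ref{lem:random}, and put $d=m/1500-1$ and $G=H_0\cp Q_d$.

\begin{lem}\label{lem:gamma}
$\gamma(G)\ge(1-500\eta)|V(G)|/m$.
\end{lem}

\begin{proof}
Take a dominating set of $G$, and for $j\in V(Q_d)$ let $D_j\subseteq V$ be its part in the copy of $H_0$ indexed by $j$. Choose a class $A_j$ with $\rho_{A_j}(D_j)=\rho(D_j)$, and put
\[
x_j=\frac{|D_j|}{m^2},\qquad y_j=\frac{|D_j\setminus A_j|}{m^2},\qquad\bar y_j=\frac1{d+1}\sum_{l\in N[j]}y_l,
\]
where $N[j]$ is the closed neighborhood of $j$ in $Q_d$. We claim that
\begin{equation}\label{eq:layer}
x_j\ge1+\tfrac13(y_j-\bar y_j)-500\eta.
\end{equation}
If $x_j>3/2$, then $x_j\ge1+x_j/3\ge1+y_j/3$, which suffices. Otherwise, apply Lemma~\ref{lem:random}(2) to $D_j$ and $P=V\setminus\bigcup_{l\in N[j]}A_l$. By domination, a vertex of $P$ with no neighbor in $D_j$ lies in $D_l\setminus A_l$ for some $l\in N[j]$. Hence
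\[
\left(\frac{1-\rho(D_j)}{500}-\eta\right)m^3\le(d+1)\bar y_jm^2=\frac{\bar y_jm^3}{1500}.
\]
So $\rho(D_j)\ge1-\bar y_j/3-500\eta$, and \eqref{eq:layer} follows from $x_j=\rho(D_j)+y_j$.

Since $Q_d$ is regular, $\sum_j\bar y_j=\sum_jy_j$. Summing \eqref{eq:layer} over $j$ shows that the dominating set has at least $(1-500\eta)2^dm^2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Suppose that $\chi_i(G)\le\Delta(G)+2=2m+d$. The average degree of $G$ is at least $2m+d-2-2/m$. So Proposition~\ref{prop:domination} and Lemma~\ref{lem:gamma} give
\[
\left(2+\frac1{1500}-\frac1m\right)(1-500\eta)\le2+\frac2m.
\]
For large $m$ the left side exceeds $2.0005$, a contradiction.

Thus the inequality $\chi_i\le\Delta+2$ holds for $H_0\cp Q_0=H_0$ and fails for $H_0\cp Q_d$. Hence there is $j<d$ such that it holds for $H=H_0\cp Q_j$ and fails for $H\cp K_2$. Two new colors suffice for the arcs between the two copies of $H$, so
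\[
\Delta(H)+4\le\chi_i(H\cp K_2)\le\chi_i(H)+2\le\Delta(H)+4.
\]
Equality holds throughout, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J.~Akiyama and M.~Kano. Path factors of a graph. In {\em Graphs and Applications (Boulder, 1982)}. Wiley, 1985.

\bibitem{AA} I.~Algor and N.~Alon. The star arboricity of graphs. {\em Discrete Math.}, 75:11--22, 1989.

\bibitem{AMR} N.~Alon, C.~McDiarmid, and B.~Reed. Star arboricity. {\em Combinatorica}, 12:375--380, 1992.

\bibitem{BM} R.~A. Brualdi and J.~J.~Q. Massey. Incidence and strong edge colorings of graphs. {\em Discrete Math.}, 122:51--58, 1993.

\bibitem{GLS} P.~Gregor, B.~Lu\v{z}ar, and R.~Sot\'ak. On incidence coloring conjecture in Cartesian products of graphs. {\em Discrete Appl. Math.}, 213, 2016. arXiv:1505.04908.

\bibitem{Gui} B.~Guiduli. On incidence coloring and star arboricity of graphs. {\em Discrete Math.}, 163:275--278, 1997.

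\bibitem{KMS} N.~Karisani, E.~S. Mahmoodian, and N.~K. Sobhani. On the star arboricity of hypercubes. {\em Australas. J. Combin.}, 59, 2014. arXiv:1312.5698.

\bibitem{NRW} J.~Nie, Y.~Ren, and H.~Wu. Decomposition of cliques into $k$-star-forests. arXiv preprint, 2025.

\bibitem{PSS} J.~Pach, M.~Saghafian, and P.~Schnider. Decomposition of geometric graphs into star forests. arXiv:2306.13201, 2023.

\bibitem{SSW} A.~C. Shiau, T.-H. Shiau, and Y.-L. Wang. Incidence coloring of Cartesian product graphs. {\em Inform. Process. Lett.}, 115, 2015.

\bibitem{SS} P.~K. Sun and W.~C. Shiu. Some results on incidence coloring, star arboricity and domination number. arXiv:1203.6143, 2012.

\bibitem{Tru} M.~Truszczy\'nski. Decomposing graphs into forests of stars. {\em Congr. Numer.}, 54, 1986.

\end{thebibliography}

\end{document}
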